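\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm-m}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{qst}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ntn}[theorem]{Notation}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{disc}[theorem]{Discussion}
\numberwithin{equation}{section}

\newcommand{\br}{\vspace{2mm}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\hull}[1]{\langle #1 \rangle}
\newcommand{\ind}{\downarrow}

\title{An $\omega$-categorical simple theory which is not low}
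\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a graph whose theory is $\omega$-categorical and simple but not low.
This answers a question of Casanovas and Wagner. The construction also shows that
the stable forking conjecture fails for $\omega$-categorical simple theories.
\end{abstract}

\maketitle

A simple theory is \emph{low} if, for each formula, dividing is always witnessed by
$k$-inconsistency for one fixed $k$. The notion is due to Buechler \cite{buechler} and
Shami \cite{shami}. Stable theories are low, Lascar strong types agree with strong types
in low theories, and lowness is a dividing line in Keisler's order \cite{ulrich}.
Casanovas \cite{casanovas} and Casanovas--Kim \cite{ck} found simple, and even
supersimple, theories which are not low.

Casanovas and Wagner \cite{cw} asked whether every $\omega$-categorical simple theory
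is low. They proved this for theories in which no formula divides $\omega$ times, so in
particular for supersimple ones. Palac\'in \cite{palacin} proved it for theories with
strong stable forking and for CM-trivial theories. The second of these results covers
the usual $\omega$-categorical Hrushovski constructions, the main source of exotic
examples in this area. To our knowledge the question has remained open. Here we show
that the answer is no.

\begin{thm-m}
There is a graph whose theory is $\omega$-categorical and simple, and whose edge
relation is not low.
\end{thm-m}

Our starting point is an idea of Malliaris and Shelah \cite{ms}, who built a simple
theory out of one binary relation and a tree of smaller and smaller pieces. The tree
is written into the language level by level, so its ordering is not definable. Every
level constrains the same binary relation, and the number of elements needed to violate
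the constraint grows with the level. Their pieces are named by unary predicates, which
rules out $\omega$-categoricity. We keep the tree, the single relation and the growth,
but make the pieces into elements, called blocks. The growth then has a second use:
it takes many points to pin down a deep block, so the type of a short tuple involves
only a few levels.

We control the blocks and the edges by Hrushovski's method of predimensions and control
functions \cite{hrushovski}, see also Evans \cite{evans}. The general shape of our
amalgamation argument and of our independence relation comes from there. What is new is
that each block refunds part of the cost of each edge inside it. The resulting
predimension is not submodular, and much of the work goes into recovering enough
submodularity to proceed.

The example also bears on the stable forking conjecture. Freitag and Mutchnik \cite{fm}
recently refuted it using a vector space over an infinite division ring, whose theory
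is not $\omega$-categorical. For $\omega$-categorical theories there are positive results
under further hypotheses, due to Peretz \cite{peretz} and Palac\'in--Wagner \cite{pw}.
Theorem \ref{t:sf} below gives an $\omega$-categorical counterexample.

\tableofcontents

\section{Notation and preliminaries}

\begin{conv}
Theories are complete and countable, and may have countably many sorts. We work in a
monster model $\mon$, and sets of parameters are small. We often write $AB$ for
$A \cup B$ and identify a finite tuple with its range. For a real $t$, $t^+ = \max(t,0)$.
\end{conv}

\begin{defn} Let $T$ be simple and let $\varphi(x,y)$ be a formula.
\begin{enumerate}
\item[(a)] $\varphi$ is \emph{low} if there is $k$ such that, for every indiscernible
sequence $\langle b_i : i<\omega \rangle$, the set $\{\varphi(x,b_i) : i<\omega\}$ is
consistent as soon as its $k$-element subsets are. $T$ is \emph{low} if every formula is.
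\item[(b)] $\varphi$ \emph{divides $\alpha$ times} if there is
$\langle b_i : i<\alpha \rangle$ such that $\{\varphi(x,b_i) : i<\alpha\}$ is consistent
and each $\varphi(x,b_i)$ divides over $\{b_j : j<i\}$.
\end{enumerate}
\end{defn}

Lowness is often defined instead by requiring a finite bound on the number of times each
formula divides. We will check directly that both versions fail. Simplicity will come
from the following criterion.

\begin{fact}[Kim--Pillay \cite{kp}, Theorem 4.2; see \cite{tz}, Theorem 7.3.13] \label{f:kp}
Suppose $a \ind_C B$ is an automorphism-invariant relation between finite tuples $a$ and
small sets $B, C$ such that:
\begin{enumerate}
\item[(a)] $a \ind_C BD$ iff $a \ind_C B$ and $a \ind_{CB} D$;
\item[(b)] $a \ind_C b$ iff $b \ind_C a$;
\item[(c)] $a \ind_C B$ if $a \ind_C b$ for all finite $b \subseteq B$;
\item[(d)] for all $a, B$ there is a countable $C \subseteq B$ with $a \ind_C B$;
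\item[(e)] for all $a, B, C$ there is $a' \equiv_C a$ with $a' \ind_C B$;
\item[(f)] if $C$ is a model, $b \ind_C c$, $a \ind_C b$, $a' \ind_C c$ and
$a \equiv_C a'$, then there is $a^*$ with $a^* \equiv_{Cb} a$, $a^* \equiv_{Cc} a'$ and
$a^* \ind_C bc$.
\end{enumerate}
Then the theory is simple and $\ind$ is nonforking independence.
\end{fact}

We also use that forking and dividing coincide in simple theories \cite{kim}.

\begin{ntn} \label{n:const}
For $l \geq 0$ let
\[ \gamma_l = \tfrac14 \cdot 5^{-l}, \qquad \mu_l = 10^{-4(l+1)}, \]
and for $l \geq 1$ let
\[ \beta_l = \gamma_{l-1} - \gamma_l = 5^{-l}, \qquad \nu_l = \mu_{l-1} - \mu_l,
\qquad n_l = 2 \cdot 5^l = 2/\beta_l. \]
Thus $\gamma_l = \sum_{j>l} \beta_j$ and $\mu_l = \sum_{j>l} \nu_j$. Since
$0 < \nu_l < 10^{-4l}$ and $24 l \leq 80^l$,
\begin{equation} \label{e:small}
3 l\, n_l^2\, \nu_l \leq \tfrac12 \beta_l \qquad (l \geq 1).
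\end{equation}
Since $44 \cdot 25^l \leq 10^{4(l+1)}$,
\begin{equation} \label{e:small2}
(n_{l+1} + 1)\, \mu_l \leq \gamma_l \qquad (l \geq 0).
\end{equation}
\end{ntn}

\section{Construction}

This section defines a class of structures and gives the members of it which will
witness the failure of lowness. Our theory will be that of the generic structure for
the class.

\begin{defn}
A \emph{configuration} is a many-sorted structure, with possibly empty sorts, consisting of:
\begin{enumerate}
\item[(a)] a sort $P$ of \emph{points}, with a symmetric irreflexive relation $R$;
\item[(b)] for each $l \geq 1$, a sort $Q_l$ of \emph{blocks of level $l$}, with a
\emph{parent} function $Q_{l+1} \to Q_l$;
\item[(c)] for each $l \geq 1$, a relation between $P$ and $Q_l$, written $x \in e$, such
that a point which lies in a block of level $l+1$ lies in its parent.
\end{enumerate}
A \emph{subconfiguration} is a subset closed under parents, with the induced structure.
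For a block $e$ and a set $X$, $e \cap X$ denotes the set of points of $X$ lying in $e$.

An \emph{incidence} is a pair consisting of a point and a block in which it lies. An
\emph{edge} is an unordered pair of $R$-related points. A \emph{triangle} is an edge
together with a block containing both its ends. The level of an incidence or a triangle
is the level of its block.
\end{defn}

\begin{defn}
For a finite configuration $X$, let $\delta(X)$ be the sum of the following weights:
\begin{center}
\begin{tabular}{rl}
$\gamma_0$ & for each point, \\
$1$ & for each block, \\
$-\beta_l$ & for each incidence of level $l$, \\
$-\mu_0$ & for each edge, \\
$+\nu_l$ & for each triangle of level $l$.
\end{tabular}
\end{center}
\end{defn}

Here is the picture. Suppose the only blocks present form a chain $e_1, \dots, e_l$, each
the parent of the next. A point in $e_l$ has net weight $\gamma_l$, and an edge in $e_l$
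has net weight $-\mu_l$. So a new point of $e_l$ can afford about $\gamma_l / \mu_l$
neighbors in $e_l$. This number is finite, but tends to infinity with $l$. Inside an
infinite chain, edges cost nothing.

If we delete a deep block and keep a large dense graph inside it, $\delta$ may become
very negative. So we only test sets which contain the blocks in which they have many points.

\begin{defn}
A subconfiguration $X$ of a configuration $N$ is \emph{full} if it contains every block
$e$ of $N$ such that $|e \cap X| \geq n_l$, where $l$ is the level of $e$. For any
subconfiguration $X$, let $\hull{X}$ be the result of adding all these blocks to $X$.
As $n_l$ increases with $l$ and no points are added, $\hull{X}$ is a full subconfiguration.
We call $N$ \emph{locally finite} if $\hull{X}$ is finite whenever $X$ is. Equivalently,
for each $l$, any $n_l$ distinct points lie together in only finitely many blocks of level $l$.
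\end{defn}

Intersections of full sets are full, a full subset of a full set is full, and a
subconfiguration with at most one point is full.

\begin{obs} \label{o:blocks} \emph{ }
\begin{enumerate}
\item[(a)] Let $X$ be finite and full, and let $e$ be a block whose parent, if any, is in
$X$. Then $Xe$ is full and $\delta(Xe) \leq \delta(X) + 1$.
\item[(b)] Let $Z$ be the union of two finite full subsets of a locally finite
configuration. If $Z$ is not full then $\delta(\hull{Z}) \leq \delta(Z) - \frac12$. So in
any case $\delta(\hull{Z}) \leq \delta(Z)$.
\end{enumerate}
\end{obs}

\begin{proof}
Adding a block of level $l$ which contains $k$ of the points present changes $\delta$ by
at most $1 - \beta_l k + \nu_l k^2/2$. In (a), if $e \notin X$ then $k < n_l$, so by
(\ref{e:small}) this is at most $1$. In (b), add the missing blocks in order of level.
For each of them $n_l \leq k \leq 2n_l$, so the change is at most
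$1 - 2 + 2 n_l^2 \nu_l \leq -\frac12$.
\end{proof}

\begin{defn} \label{d:closed}
For subconfigurations $A, X$ of $N$ with $X$ finite, write
\[ \delta(X : A) = \delta(X) - \delta(X \cap A). \]
Call $A$ \emph{self-sufficient} in $N$ if $A$ is full and $\delta(X:A) \geq 0$ for every
finite full $X$. Call $A$ \emph{closed} in $N$, written $A \leq N$, if moreover
$\delta(X:A) > 0$ for every finite full $X \not\subseteq A$.
\end{defn}

Note that $A$ may be infinite. The following are immediate from the definition. If
$A \leq B \leq N$ then $A \leq N$. If $A \leq N$ and $B$ is full then $A \cap B \leq B$.
Hence the intersection of two closed sets is closed. A directed union of closed sets is
closed, and likewise for self-sufficient sets.

\begin{obs} \label{o:two}
If $A \leq N$ and a point $x$ lies in two distinct blocks of $A$ of the same level, then
$x \in A$.
\end{obs}

\begin{proof}
Let $l$ be that level, and let $X$ consist of $x$, the two blocks and their ancestors.
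Then $X$ is full. If $x \notin A$, then $\delta(X:A) \leq \gamma_l - \beta_l < 0$.
\end{proof}

We come to the control function. The \emph{height} $\hgt(X)$ of a finite configuration
is the greatest level of one of its blocks, or $0$ if there are none. If $\hgt(X) \leq l$
then $\delta(X) \in \mu_l \mathbb{Z}$, since this holds for each weight involved.

\begin{defn} \label{d:adm}
Let $V = \bigcup_{l \geq 0} \{ t \in \mu_l \mathbb{Z} : t \geq l \}$ and let
$r(t) = |V \cap (0,t]|$, which is finite for every real $t$. A configuration is
\emph{admissible} if it is locally finite and each nonempty finite full subset $X$ satisfies
\[ \delta(X) > 0, \qquad \delta(X) \geq \hgt(X), \qquad |X| \leq 3^{r(\delta(X))}. \]
\end{defn}

The middle condition ensures that $\delta(X) \in V$. A full subset of an admissible
configuration is admissible, and $\emptyset$ is closed in every admissible configuration.

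\begin{ntn}For $0 \leq l \leq \omega$, let $K_l$ be a chain $e_1, e_2, \dots$ of $l$ blocks, each the
parent of the next. For a graph $G$, let $K_l[G]$ be the configuration with blocks $K_l$
and points $G$, in which every point lies in every block.
\end{ntn}

\begin{claim} \label{c:examples} \emph{ }
\begin{enumerate}
\item[(a)] $K_l[G]$ is admissible if $l = \omega$ or if $G$ is a forest.
\item[(b)] In $K_\omega[G]$, the set $K_\omega \cup S$ is closed for every $S \subseteq G$.
If $|S| \leq 2$, then $S$ is closed too.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Local finiteness is clear. A finite full set has the form $X = K_h \cup S$, where
either $|S| < n_{h+1}$ or $S$ is a forest. In both cases $S$ has at most $n_{h+1}|S|$
edges. By (\ref{e:small2}),
\[ \delta(X) \geq h + (\gamma_h - n_{h+1}\mu_h)|S| \geq h + \mu_h |S|. \]
Since $V$ contains $1, \dots, h$ and $h + i\mu_h$ for all integers $i \geq 1$, we get
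$r(\delta(X)) \geq |X|$. The three conditions follow.

(b) Let $X = K_h \cup S'$ be finite and full, so $|S'| < n_{h+1}$. Then
\[ \delta(X : K_\omega \cup S) \geq (\gamma_h - n_{h+1}\mu_h)\,|S' \setminus S|, \]
which gives the first assertion. Suppose $|S| \leq 2$, so $S$ is full. If $h = 0$, then
$\delta(X:S) = \delta(X : K_\omega \cup S)$. If $h \geq 1$, then
$\delta(X) \geq 1 > \frac12 \geq \delta(X \cap S)$.
\end{proof}

\section{A submodularity result for $\delta$}

\begin{conv}
Throughout this section we work inside a fixed admissible configuration.
\end{conv}

An edge lying in two blocks of the same level is refunded twice, and for this reason
$\delta$ is not submodular. We will show that double refunds are rare enough to be paid
for by incidences. Consider the following property of a set $A$:
\begin{equation} \tag{$*$}
\mbox{$A$ is finite and full, and $\delta(Y) \geq \delta(A)$ for every finite full $Y \supseteq A$.}
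\end{equation}
Every finite self-sufficient set, including $\emptyset$, satisfies $(*)$.

\begin{claim} \label{c:sparse}
Suppose $A$ satisfies $(*)$ and $\mce$ is a finite set of blocks of level $l$. Let $m(x)$
be the number of blocks of level $l$ in $A \cup \mce$ which contain the point $x$. Then
for every finite set $S$ of points outside $A$,
\begin{equation} \label{e:sparse}
\sum_{x \in S} (m(x) - 1)^+ \leq l\, n_l\, |\mce|.
\end{equation}
\end{claim}

\begin{proof}
Call a finite set $S$ of points \emph{thin} if (\ref{e:sparse}) holds with $A = \emptyset$
for all $l$ and all $\mce$. There are two parts.

\br
\noindent\emph{Part I.} Let $X$ be a finite full set whose set of points is thin, and let
$x \notin X$ be a point. For each $j$, let $m_j$ be the number of blocks of level $j$ in
$X$ containing $x$. We show that if $m_l \geq 2$ then
\begin{equation} \label{e:onepoint}
\delta(\hull{Xx}) \leq \delta(X) - \tfrac12 \beta_l (m_l - 1).
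\end{equation}
Let $y$ range over the neighbors of $x$ in $X$, and let $m_j(y)$ be the number of blocks
of level $j$ in $X$ containing both $x$ and $y$. Writing $\gamma_0 = \sum_j \beta_j$ and
$\mu_0 = \sum_j \nu_j$, we have
\[ \delta(Xx) - \delta(X) = \sum_{j \geq 1} \Big( \beta_j (1 - m_j) + \nu_j \sum_y (m_j(y) - 1) \Big). \]
If $m_j \leq 1$, the inner sum is at most $0$. If $m_j \geq 2$, by thinness it is at most
$j n_j m_j \leq 2 j n_j (m_j - 1)$. By (\ref{e:small}), $2 j n_j \nu_j \leq \frac14\beta_j$.
So the $j$-th term is at most $-\frac34 \beta_j (m_j - 1)$ when $m_j \geq 1$, and at most
$\beta_j$ when $m_j = 0$. Taking parents, $m_j \geq 1$ for all $j \leq l$. Hence the whole
sum is at most
\[ -\tfrac34 \beta_l (m_l - 1) + \gamma_l \leq -\tfrac12 \beta_l (m_l - 1), \]
since $\gamma_l = \frac14 \beta_l$. Now (\ref{e:onepoint}) follows from \ref{o:blocks}(b).

\br
\noindent\emph{Part II.} Let $A, \mce, S$ be as in the statement. We may assume
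$m(x) \geq 2$ for all $x \in S$. List $S$ as $x_1, \dots, x_k$. Let $X_0$ consist of $A$,
$\mce$ and the ancestors of members of $\mce$. By \ref{o:blocks}(a), $X_0$ is full and
$\delta(X_0) \leq \delta(A) + l|\mce|$. Let $X_i = \hull{X_{i-1} x_i}$. Provided the sets
of points of $X_0, \dots, X_{k-1}$ are thin, Part I and $(*)$ give
\[ \delta(A) \leq \delta(X_k) \leq \delta(A) + l|\mce| - \tfrac12 \beta_l \sum_{x \in S} (m(x) - 1). \]
As $2/\beta_l = n_l$, this is (\ref{e:sparse}).

When $A = \emptyset$, the sets of points in the proviso are proper subsets of $S$. So by
induction on size, every finite set of points is thin. The proviso therefore holds for every $A$.
\end{proof}

\begin{lemma} \label{l:submod}
Suppose $A$ satisfies $(*)$ and $X$ is finite and full. Let $I_l$ be the number of
incidences of level $l$ between $A \setminus X$ and $X \setminus A$. Let $J_l$ be the
number of edges between $A \setminus X$ and $X \setminus A$ which lie in no block of level
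$l$ of $A \cup X$. Then
\[ \delta(A \cup X) \leq \delta(A) + \delta(X) - \delta(A \cap X)
- \sum_{l \geq 1} \big( \tfrac12 \beta_l I_l + \nu_l J_l \big). \]
\end{lemma}

\begin{proof}
Call an incidence, edge or triangle of $A \cup X$ \emph{crossing} if it is contained
neither in $A$ nor in $X$. The total weight of the crossing objects is
$\delta(A \cup X) - \delta(A) - \delta(X) + \delta(A \cap X)$. Writing
$\mu_0 = \sum_l \nu_l$, it equals
\[ \sum_{l \geq 1} \big( -\beta_l I_l + \nu_l (s_l + t_l - J_l) \big). \]
Here $s_l$ is the number of crossing triangles of level $l$ whose edge is not crossing,
and $t_l$ is the sum of $(m_l(\xi) - 1)^+$ over the crossing edges $\xi$, where $m_l(\xi)$
counts the blocks of level $l$ in $A \cup X$ containing $\xi$. By (\ref{e:small}), it
suffices to prove that $s_l \leq n_l I_l$ and $t_l \leq 2 l n_l^2 I_l$.

Consider a triangle counted by $s_l$, say with its edge in $A$. Its block $e$ is in
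$X \setminus A$, and one end of its edge is in $A \setminus X$. This gives a crossing
incidence. As $A$ is full, there are fewer than $n_l$ choices in $e \cap A$ for the other
end. The case where the edge is in $X$ is symmetric. So $s_l \leq n_l I_l$.

Next let $\mce$ be the set of blocks of level $l$ in $X \setminus A$ which contain a point
of $A \setminus X$. Then $|\mce| \leq I_l$. Define $m(x)$ as in Claim \ref{c:sparse}.
Suppose $\xi = \{a,x\}$ is an edge with $a \in A \setminus X$, $x \in X \setminus A$ and
$m_l(\xi) \geq 2$. All the blocks counted by $m_l(\xi)$ belong to $A \cup \mce$, so
$m(x) \geq 2$. At most one of them belongs to $A$, by Claim \ref{c:sparse} for the empty
family. So at least $m_l(\xi) - 1$ of them belong to $\mce$. Thus $t_l$ is at most the
number of triples $(x,e,a)$ with
\[ x \in X \setminus A, \qquad m(x) \geq 2, \qquad x \in e \in \mce, \qquad a \in e \cap A. \]
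For each such $x$ there are at most $m(x) \leq 2(m(x)-1)$ choices of $e$, and then fewer
than $n_l$ choices of $a$. By Claim \ref{c:sparse},
$t_l \leq 2 n_l \cdot l n_l |\mce| \leq 2 l n_l^2 I_l$.
\end{proof}

\begin{cor} \label{c:test}
If $A$ satisfies $(*)$, then for every finite full $X$,
\begin{equation} \label{e:sub}
\delta(\hull{A \cup X}) \leq \delta(A) + \delta(X:A).
\end{equation}
Consequently $A$ is self-sufficient. If moreover $\delta(Y) > \delta(A)$ for all finite
full $Y \supsetneq A$, then $A$ is closed.
\end{cor}

\begin{proof}
Combine Lemma \ref{l:submod} with \ref{o:blocks}(b).
\end{proof}

Closure and dimension can now be set up in the usual way. For a finite set $S$, let
\[ d(S) = \min \{ \delta(Y) : Y \supseteq S \mbox{ is finite and full} \}. \]
The minimum exists because bounded subsets of $V$ are finite. By admissibility the sets
attaining it have at most $3^{r(d(S))}$ elements, so there is a maximal one, $Y$. By
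Corollary \ref{c:test}, $Y$ is closed. Any closed $Y' \supseteq S$ contains $Y$, as
otherwise $\delta(Y \cap Y') < \delta(Y)$. So $Y$ is the least closed set containing $S$.
We denote it by $\cl(S)$, and record that
\begin{equation} \label{e:bound}
\delta(\cl(S)) = d(S), \qquad |\cl(S)| \leq 3^{r(d(S))}.
\end{equation}
The closure of an infinite set is the union of the closures of its finite subsets.
Neither $\cl$ nor $d$ changes when computed inside a closed subconfiguration.

Clearly $d$ is monotone. Applying (\ref{e:sub}) to $\cl(S)$ and $\cl(S')$ gives
\[ d(S \cup S') + d(S \cap S') \leq d(S) + d(S'). \]
Hence for a finite tuple $a$, the quantity $d(aC_0) - d(C_0)$ does not increase as the
finite set $C_0$ grows. Let $d(a/C)$ be its infimum over the finite $C_0 \subseteq C$.
Then $d(a/C) = d(a/\cl(C))$ and $d(ab/C) = d(a/bC) + d(b/C)$.

\begin{obs} \label{o:dim}
If $C$ is closed, then
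\[ d(a/C) = \inf \{ \delta(X:C) : X \supseteq a \mbox{ is finite and full} \}. \]
\end{obs}

\begin{proof}
Given a finite $C_0 \subseteq C$, the set $X = \cl(aC_0)$ satisfies
$\delta(X:C) \leq d(aC_0) - d(C_0)$. Conversely, given $X$, let $C_0 = \cl(X \cap C)$.
Then $X \cap C_0 = X \cap C$, so (\ref{e:sub}) gives $d(aC_0) \leq d(C_0) + \delta(X:C)$.
\end{proof}

\section{An amalgamation result, and the theory $T^*$}

We prove a single lemma which yields both ordinary amalgamation and the independence
theorem. Since edges inside an infinite chain of blocks cost nothing, we have to allow
such edges between independent sets.

\begin{defn} \label{d:free}
Let $N$ be admissible, let $A, B \leq N$, and let $C = A \cap B$. Say that $A$ and $B$ are
\emph{free in $N$} when:
\begin{enumerate}
\item[(F1)] there is no incidence between $A \setminus C$ and $B \setminus C$;
\item[(F2)] each edge between $A \setminus C$ and $B \setminus C$ lies in a block of $C$
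of every level;
\item[(F3)] $A \cup B$ is self-sufficient in $N$.
\end{enumerate}
\end{defn}

By Observation \ref{o:two}, in (F2) there is exactly one such block at each level. These
blocks form an infinite chain, which we call the \emph{branch} of the edge.

\begin{ntn}
Let $F$ be a set of edges, each equipped with a branch, that is, an infinite chain of
blocks containing it. For a finite subconfiguration $X$, let
\[ w_F(X) = \sum_{\xi \in F,\ \xi \subseteq X} \mu_{h(\xi)}, \]
where $h(\xi)$ is the number of blocks of the branch of $\xi$ which belong to $X$.
\end{ntn}

Suppose $A, B$ are free and $F$ is the set of edges between $A \setminus C$ and
$B \setminus C$. By (F1), a triangle of $A \cup B$ contained in neither $A$ nor $B$ consists
of an edge of $F$ and a block of its branch. So for every finite subconfiguration
$X \subseteq A \cup B$,
\begin{equation} \label{e:add}
\delta(X) + w_F(X) = \delta(X \cap A) + \delta(X \cap B) - \delta(X \cap C).
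\end{equation}
The next claim lets us discard the error term.

\begin{claim} \label{c:error}
Let $U$ be a full subset of a configuration. Let $F$ be a set of edges, each having an end
outside $U$ and equipped with a branch contained in $U$. Let $X$ be finite and full, and
suppose that $\delta(X':U) + w_F(X') \geq c$ for all finite full $X' \supseteq X$. Then
$\delta(X:U) \geq c$, and the inequality is strict if $X$ contains an edge of $F$.
\end{claim}

\begin{proof}
If $X$ contains no edge of $F$, take $X' = X$. Otherwise, for $L > \hgt(X)$, form $X^L$ by
adding to $X$ the first $L$ blocks of the branch of each edge of $F$ in $X$. Add them one
at a time, in order of level. No points are added, so all the sets which arise are full.

When a new block $e$ of level $l$ is added, let $k = |(e \cap X) \setminus U|$. As
$|e \cap X| < n_l$, at most $k n_l$ edges in $e \cap X$ have an end outside $U$. Since
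$e \in U$, the quantity $\delta(\,\cdot : U)$ changes by at most
$-\beta_l k + \nu_l k n_l \leq -\frac12 \beta_l k$. At level $l_0 = \hgt(X) + 1$, some new
block has $k \geq 1$. Therefore
\[ \delta(X:U) \geq \delta(X^L : U) + \tfrac12 \beta_{l_0}
\geq c - |X|^2 \mu_L + \tfrac12 \beta_{l_0}, \]
which exceeds $c$ for large $L$.
\end{proof}

\begin{lemma} \label{l:amalg}
Let $D_{12}, D_{13}, D_{23}$ be admissible, the indices being unordered pairs. Suppose
that whenever $\{i,j,k\} = \{1,2,3\}$, the intersection $A_i = D_{ij} \cap D_{ik}$ is a
common closed subconfiguration of $D_{ij}$ and $D_{ik}$, and $A_i, A_j$ are free in
$D_{ij}$. Let $C = D_{12} \cap D_{13} \cap D_{23}$, and let $D$ be the union of the three
configurations, with no further relations. Then:
\begin{enumerate}
\item[(a)] each $D_{ij}$ is closed in $D$;
\item[(b)] $D$ is admissible;
\item[(c)] in $D$, $d(a/D_{23}) = d(a/C)$ for every finite $a \subseteq A_1$.
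\end{enumerate}
\end{lemma}

\begin{proof}
Call the $D_{ij}$ the \emph{faces}. Note that $A_i \cap A_j = C$ for $i \neq j$.

(a) By symmetry it suffices to treat $D_{23}$. To see that it is full, let $e \notin D_{23}$
be a block of level $l$, say $e \in D_{12}$. If $e \notin A_1$, all its points are in
$D_{12}$, so $e \cap D_{23} \subseteq A_2$. If $e \in A_1$, then
$e \cap D_{23} \subseteq A_2 \cup A_3$, so $e \cap D_{23} \subseteq C$ by (F1). As $A_2$
and $C$ are full in $D_{12}$, in both cases $|e \cap D_{23}| < n_l$.

Every triangle of $D$ lies in a face. Indeed, if one of its three elements belongs to only
one face, the other two belong to that face as well. Otherwise all three are in
$A_1 \cup A_2 \cup A_3$, and by (F1) they cannot lie one in each $A_i \setminus C$.

Let $X$ be finite and full in $D$, and write $X_{ij} = X \cap D_{ij}$ and $X_i = X \cap A_i$.
By inclusion--exclusion,
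$\delta(X) = \sum_{i<j} \delta(X_{ij}) - \sum_i \delta(X_i) + \delta(X \cap C)$, that is,
\[ \delta(X : D_{23}) = \delta(X_{12} : A_2) + \delta(X_{13} : A_3) - \delta(X_1 : C). \]
For $j = 2,3$, let $F_j$ be the set of edges between $A_1 \setminus C$ and $A_j \setminus C$.
By (F3), $\delta(X_{1j}) \geq \delta(X_1 \cup X_j)$, so by (\ref{e:add}),
\[ \delta(X_{1j} : A_j) + w_{F_j}(X) \geq \delta(X_1 : C). \]
With $F = F_2 \cup F_3$, the last two displays give
\begin{equation} \label{e:max}
\delta(X : D_{23}) + w_F(X) \geq
\max \{ \delta(X_{12} : A_2),\ \delta(X_{13} : A_3),\ \delta(X_1 : C) \}.
\end{equation}
The right side is always nonnegative, and it is positive if $X \not\subseteq D_{23}$. For
such $X$ we conclude that $\delta(X : D_{23}) > 0$: directly if $X$ contains no edge of
$F$, and by Claim \ref{c:error} with $c = 0$ otherwise.

(b) Suppose $n_l$ distinct points lie together in infinitely many blocks of level $l$.
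Infinitely many of these blocks are in one face. By (a) and \ref{o:two}, the points are in
that face too, contradicting its local finiteness. So $D$ is locally finite.

Let $X$ be nonempty, finite and full. If $X$ lies in a face, it satisfies the conditions of
\ref{d:adm}. If not, (a) gives $\delta(X) > \delta(X_{ij}) \geq \hgt(X_{ij})$ for all three
faces. Then $\delta(X) > \hgt(X)$, so $\delta(X)$ is a positive member of $V$, and
$r(\delta(X_{ij})) \leq r(\delta(X)) - 1$. Hence
\[ |X| \leq |X_{12}| + |X_{13}| + |X_{23}| \leq 3 \cdot 3^{r(\delta(X)) - 1}. \]

(c) For every finite full $X \supseteq a$ we have $\delta(X_1 : C) \geq d(a/C)$, by
\ref{o:dim}. So (\ref{e:max}) and Claim \ref{c:error} give $\delta(X : D_{23}) \geq d(a/C)$
for all such $X$. By \ref{o:dim} again, $d(a/D_{23}) \geq d(a/C)$. The reverse inequality
always holds.
\end{proof}

\begin{cor} \label{c:free}
Let $B, B'$ be admissible, with $C = B \cap B'$ a common closed subconfiguration. Their
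\emph{free amalgam}, meaning $B \cup B'$ with no further relations, is admissible. In it,
$B$ and $B'$ are closed, and $d(a/B') = d(a/C)$ for every finite $a \subseteq B$.
\end{cor}

\begin{proof}
Apply \ref{l:amalg}(a),(b) with $D_{12} = B$, $D_{13} = B'$ and $D_{23} = C$. The last
assertion follows from \ref{o:dim}, since $\delta(X:B') = \delta(X \cap B : C)$ for every
finite full $X$.
\end{proof}

There are countably many isomorphism types of finite admissible configurations. So by
\ref{c:free} and Fra\"iss\'e's construction, there is a chain $M_0 \leq M_1 \leq \cdots$ of
finite admissible configurations whose union $M$ has the \emph{extension property}: if
$A \leq M$ and $A \leq B$, with $B$ finite and admissible, then $B$ embeds over $A$ onto a
closed subset of $M$. Each $M_i$ is closed in $M$, and $M$ is admissible. By
\ref{c:examples}, all sorts of $M$ are nonempty.

\begin{defn}
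Let $T^* = \operatorname{Th}(M)$. From now on $\mon \succeq M$ is a monster model of $T^*$.
\end{defn}

\begin{claim} \label{c:monster}
$T^*$ is $\omega$-categorical. Moreover:
\begin{enumerate}
\item[(a)] $\mon$ is admissible;
\item[(b)] every isomorphism between small closed subsets of $\mon$ is elementary;
\item[(c)] if $A \leq \mon$ and $A \leq D$, with $D$ small and admissible, then $D$ embeds
over $A$ onto a closed subset of $\mon$.
\end{enumerate}
\end{claim}

\begin{proof}
By back and forth, any isomorphism between finite closed subsets of $M$ extends to an
automorphism. We have $d(x) \leq \gamma_0$ for a point $x$, $d(e) \leq l$ for a block $e$ of
level $l$, and $d$ is subadditive. So $d(a)$ is bounded as $a$ ranges over a fixed finite
product of sorts. By (\ref{e:bound}) and admissibility, both the size and the height of
$\cl(a)$ are then bounded. This leaves finitely many possibilities for $(\cl(a), a)$ up to
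isomorphism. So $\operatorname{Aut}(M)$ has finitely many orbits on each finite product of
sorts. By the Ryll-Nardzewski theorem, $T^*$ is $\omega$-categorical, and every finite tuple
of $\mon$ is conjugate to a tuple of $M$.

Fullness of a finite set of a given size is a first order condition, since only finitely
many $n_l$ are at most that size. Hence, by \ref{d:closed}, the statement that a finite
tuple enumerates a closed set is a conjunction of first order conditions. Conjugating into
$M$, we obtain (a), as well as (b) and (c) for finite sets.

Every closed set is the directed union of its finite closed subsets, which gives (b). For
(c), each finite $X \leq D$ embeds over $X \cap A$ onto a closed subset of $\mon$. By
compactness there is an embedding of $D$ over $A$ under which every such $X$ has closed
image. The image of $D$ is then closed.
\end{proof}

\section{$T^*$ is simple}

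\begin{defn} \label{d:ind}
For a finite tuple $a$ and small sets $B, C \subseteq \mon$, write $a \ind_C B$ when
\[ d(a/BC) = d(a/C) \qquad \mbox{and} \qquad \cl(aC) \cap \cl(BC) = \cl(C). \]
\end{defn}

We first connect this with the hypothesis of the amalgamation lemma.

\begin{claim} \label{c:indfree}
If $a \ind_C B$, then $\cl(aC)$ and $\cl(BC)$ are free in $\mon$.
\end{claim}

\begin{proof}
We may assume that $C \subseteq B$ and that both are closed. Let $A = \cl(aC)$ and
$U = A \cup B$, so $A \cap B = C$.

Let a finite $S \subseteq U$ and $\varepsilon > 0$ be given. Choose a finite $C_0 \subseteq C$
such that $A' = \cl(aC_0)$ contains $S \cap A$ and $d(a/C_0) < d(a/C) + \varepsilon$. Let
$B' = \cl(C_0 \cup (S \cap B))$. Then
\[ \delta(A') - \delta(A' \cap B') \leq d(a/C_0) < d(a/B) + \varepsilon
\leq d(A'B') - \delta(B') + \varepsilon. \]
Let $W = \hull{A' \cup B'}$. By \ref{o:blocks}(b) and Lemma \ref{l:submod},
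\begin{equation} \label{e:chain}
d(A'B') \leq \delta(W) \leq \delta(A' \cup B') \leq \delta(A') + \delta(B') - \delta(A' \cap B'),
\end{equation}
and we have just seen that the two ends differ by less than $\varepsilon$. So each of the
three gaps in (\ref{e:chain}) is less than $\varepsilon$. We use them in turn, choosing $S$
as needed and letting $\varepsilon$ tend to $0$.

If $S$ contains an incidence of level $l$ between $A \setminus C$ and $B \setminus C$, then
by \ref{l:submod} the last gap is at least $\frac12 \beta_l$. This proves (F1). If $S$
contains an edge between these sets which lies in no block of level $l$ of $U$, the last gap
is at least $\nu_l$. So every such edge lies in a block of $U$ of each level, and by (F1)
these blocks are in $C$. This proves (F2).

If a block of level $l$ outside $U$ has $n_l$ points in $S$, then by \ref{o:blocks}(b) the
middle gap is at least $\frac12$. So $U$ is full, and hence always $W \subseteq U$.

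Finally, let $Z \subseteq U$ be finite, let $Y = \cl(Z)$, and take $S = Y \cap U$. Then
$Y \cap W = S$, so by (\ref{e:sub}),
\[ d(A'B') \leq \delta(\hull{Y \cup W}) \leq \delta(Y) + \delta(W) - \delta(S). \]
Thus the first gap is at least $\delta(S) - \delta(Y)$, and we conclude that
$\delta(S) \leq \delta(Y) = d(Z)$. As $S$ is full and contains $Z$, it satisfies $(*)$, so
it is self-sufficient. Since $U$ is the directed union of the sets $\cl(Z) \cap U$, (F3) follows.
\end{proof}

\begin{theorem} \label{t:simple}
$T^*$ is simple, and $\ind$ is nonforking independence.
\end{theorem}

\begin{proof}
Invariance is clear. We check the conditions of Fact \ref{f:kp}.

\br
(a) We may assume that $C \subseteq B \subseteq D$ are closed. Since
$d(a/D) \leq d(a/B) \leq d(a/C)$, the only point which is not immediate is that
$a \ind_C D$ implies $\cl(aB) \cap D = B$.

Let $A = \cl(aC)$, $U = A \cup B$ and $U' = A \cup D$. By Claim \ref{c:indfree}, the pairs
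$A, B$ and $A, D$ are both free. Let $F$ be the set of edges between $A \setminus C$ and
$D \setminus B$. For finite full $X \subseteq U'$, subtracting (\ref{e:add}) for $X \cap U$
from (\ref{e:add}) for $X$ gives
\[ \delta(X:U) + w_F(X) = \delta(X \cap D : B). \]
The right side is nonnegative, and is positive if $X \not\subseteq U$. By Claim
\ref{c:error}, $U \leq U'$. Now let $Z \subseteq U$ be finite and let $Y = \cl(Z)$. As $U'$
is self-sufficient,
\[ d(Z) = \delta(Y) \geq \delta(Y \cap U') \geq \delta(Y \cap U) \geq d(Z). \]
So equality holds throughout, and since $U \leq U'$ this forces $Y \cap U' \subseteq U$.
Hence $\cl(aB) \cap D = \cl(U) \cap D \subseteq U \cap D = B$.

\br
(b) The equation $d(a/bC) = d(a/C)$ is equivalent to $d(ab/C) = d(a/C) + d(b/C)$, which is
symmetric. So is the condition on closures.

\br
(c) This is immediate from the definitions of $d(a/BC)$ and $\cl(BC)$.

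\br
(d) Choose a countable $C_0 \subseteq B$ with $d(a/C_0) = d(a/B)$. Given $C_i$, the set
$\cl(aC_i)$ is countable, so there is a countable $C_{i+1}$ with
$C_i \subseteq C_{i+1} \subseteq B$ and $\cl(aC_i) \cap \cl(B) \subseteq \cl(C_{i+1})$. Take
$C = \bigcup_i C_i$.

\br
(e) Form the free amalgam of $\cl(BC)$ and a copy of $\cl(aC)$ over $\cl(C)$. Using
\ref{c:free} and \ref{c:monster}(c), embed it over $\cl(BC)$ onto a closed subset of $\mon$.
By \ref{c:monster}(b) and \ref{c:free}, the image $a'$ of the copy of $a$ is as required.

\br
(f) The closure of a finite set is finite and invariant over that set, hence algebraic over
it. So the model $C$ is closed. Let
\[ A_2 = \cl(bC), \qquad A_3 = \cl(cC), \qquad D_{23} = \cl(bcC). \]
Let $A_1$ be a copy of $\cl(aC)$ over $C$ which meets $D_{23}$ only in $C$, and let $a^*$ be
the copy of $a$. Since $a \equiv_C a'$, $A_1$ is also a copy of $\cl(a'C)$ over $C$, with
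$a^*$ corresponding to $a'$.

As $\cl(aC) \cap A_2 = C$, we can extend $A_1 \cup A_2$ by new elements to a copy $D_{12}$
of $\cl(abC)$ over $A_2$. In the same way, extend $A_1 \cup A_3$ by further new elements to
a copy $D_{13}$ of $\cl(a'cC)$ over $A_3$. By Claim \ref{c:indfree}, the hypotheses of Lemma
\ref{l:amalg} hold. So by \ref{c:monster}(c) we may assume that the union $D$ is a closed
subset of $\mon$. Then $D_{12}$ and $D_{13}$ are closed in $\mon$, so $a^* \equiv_{Cb} a$
and $a^* \equiv_{Cc} a'$ by \ref{c:monster}(b). Finally
$\cl(a^*C) \cap D_{23} = A_1 \cap D_{23} = C$, and $d(a^*/D_{23}) = d(a^*/C)$ by
\ref{l:amalg}(c). That is, $a^* \ind_C bc$.
\end{proof}

\section{Consequences for lowness and stable forking}

Let $T_P$ be the theory of the sort $P^M$ with a relation symbol for each
$\emptyset$-definable relation on it. Let $T_R$ be the theory of the graph $(P^M, R^M)$.
Both are one-sorted and countable, and they inherit $\omega$-categoricity and simplicity
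from $T^*$. Dividing among points is the same in $T_P$ as in $T^*$.

\begin{theorem} \label{t:main}
Each of $T^*$, $T_P$ and $T_R$ is $\omega$-categorical and simple but not low. More
precisely, in each of them:
\begin{enumerate}
\item for every $l \geq 1$ there is an indiscernible sequence $\langle b_i : i<\omega \rangle$
such that $\{ R(x,b_i) : i<k \}$ is consistent if and only if
$k < \gamma_l/\mu_l = 2500 \cdot 2000^l$;
\item $R(x,y)$ divides $\omega$ times.
\end{enumerate}
\end{theorem}

\begin{proof}
Indiscernible sequences remain indiscernible in reducts, so it suffices to work in $T^*$.

(1) Let $G = \{ b_i : i<\omega \}$ be a graph with no edges. By \ref{c:examples}(a) and
\ref{c:monster}(c), we may assume $K_l[G] \leq \mon$. By \ref{c:monster}(b), every
permutation of $G$ is elementary, so the sequence is indiscernible. Let
$A = K_l \cup \{ b_i : i<k \}$. Each further point of $G$ raises $\delta$ by $\gamma_l$, so
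$A \leq K_l[G]$ by \ref{c:test}, and hence $A \leq \mon$.

Suppose $k < \gamma_l/\mu_l$. Extend $A$ to $B$ by a new point which lies in all blocks of
$K_l$ and is adjacent to $b_0, \dots, b_{k-1}$. Then $B$ is admissible by
\ref{c:examples}(a), and $\delta(B) - \delta(A) = \gamma_l - k\mu_l > 0$. So $A \leq B$, and
$B$ embeds in $\mon$ over $A$.

Conversely, suppose $k \geq 1$ and $x \in \mon$ is adjacent to $b_0, \dots, b_{k-1}$. Then
$x \notin A$. Let $h \leq l$ be the number of blocks of $K_l$ containing $x$. As $A$ is closed,
\[ 0 < \delta(\hull{Ax}) - \delta(A) \leq \delta(Ax) - \delta(A) = \gamma_h - k\mu_h. \]
So $k < \gamma_h/\mu_h \leq \gamma_l/\mu_l$.

(2) Let $G$ be a star with leaves $b_i$ for $i<\omega$, and assume $K_\omega[G] \leq \mon$.
The center of the star realizes $\{ R(x,b_i) : i<\omega \}$. Fix $i$ and let
$C = \cl(\{ b_j : j<i \})$, a finite set. By \ref{c:examples}(b), its only points are the
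$b_j$ with $j<i$. So $C$ contains neither $b_i$ nor any neighbor of $b_i$. If some neighbor
$a$ of $b_i$ satisfied $a \ind_C b_i$, then by Claim \ref{c:indfree} and (F2), $C$ would
contain a block of every level, which is impossible. So $R(x,b_i)$ forks, and therefore
divides, over $\{ b_j : j<i \}$.
\end{proof}

This proves the Main Theorem. Ulrich \cite{ulrich} showed that any theory below a low theory
in Keisler's order is low. It follows that the $\omega$-categorical simple theory $T_R$ lies
below no low theory in that order.

Recall that a simple theory has \emph{stable forking} if, whenever $\tp(a/Cb)$ forks over
$C$, it contains an instance of a stable formula which forks over $C$. A stable formula
remains stable when parameters from $C$ are substituted for some of its parameter variables.

\begin{theorem} \label{t:sf}
The $\omega$-categorical simple theory $T_P$ does not have stable forking. In fact, for
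every small set $C$ there are points $a, b$ such that $\tp(a/Cb)$ forks over $C$, and every
formula $\psi(x,y)$ over $C$ such that $\psi(a,b)$ holds and $\psi(x,b)$ forks over $C$ has
the independence property.
\end{theorem}

\begin{proof}
Work in $T^*$. Let $G$ be the countable random graph and let $\bar{C} = \cl(C)$. By
\ref{c:examples}(a), \ref{c:free} and \ref{c:monster}(c), we may assume that the free
amalgam of $\bar{C}$ and $K_\omega[G]$ over $\emptyset$ is closed in $\mon$.

Let $S \subseteq G$ have at most two elements. Then $\bar{C} \cup S$ is full, and for finite
full $X$ in the amalgam, $\delta(X : \bar{C} \cup S) = \delta(X \cap K_\omega[G] : S)$. So
$\bar{C} \cup S$ is closed by \ref{c:examples}(b). Applying \ref{o:dim} inside
$\bar{C} \cup S$ gives $d(S/C) = \delta(S)$.

Two things follow for distinct $a, b \in G$. First, by \ref{c:monster}(b), $\tp(a,b/C)$
depends only on whether $R(a,b)$ holds. Second, $d(a/C) = \gamma_0$, while $d(a/Cb)$ is
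$\gamma_0 - \mu_0$ if $R(a,b)$ holds and $\gamma_0$ otherwise. So $\tp(a/Cb)$ forks over $C$
exactly when $R(a,b)$ holds.

Take adjacent $a, b \in G$, and let $\psi$ be as in the statement. If
$a' \in G \setminus \{b\}$ is not adjacent to $b$, then $a' \ind_C b$, so $\psi(a',b)$
fails. Hence $\psi$ agrees with $R$ on all pairs of distinct elements of $G$, and so it has
the independence property.
\end{proof}

\begin{disc}
By Palac\'in's theorem, our example cannot be CM-trivial, and the last proof shows how this
happens. The ends of an edge of $K_\omega[G]$ fork with each other over $\emptyset$. They
become independent over the branch $K_\omega$, although neither is algebraic over it. By the
theorem of Casanovas and Wagner, no $\omega$-categorical non-low example can be supersimple.
Here the infinite forking chain comes from the branch, which we also used to refute stable
forking. So the method says nothing about the following.
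\end{disc}

\begin{qst}
Does every $\omega$-categorical supersimple theory have stable forking?
\end{qst}

\end{document}
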